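\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The Hermite improvement of Beckner's bound]{The Hermite improvement of Beckner's bound via a variational formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanisvili and Volberg used Hermite functions to sharpen Beckner's inequality for the Gaussian measure and to extend it to all real powers $p\neq 0,1$. We give a short self-contained proof of their theorem. The integrand is a minimum of expressions that are linear in the gradient. Along the Ornstein--Uhlenbeck flow, each of them satisfies the Ornstein--Uhlenbeck equation at the points where it attains the minimum, so the maximum principle applies.
\end{abstract}
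\maketitle

\section{Introduction}

\subsection{History of the problem}
Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. The Poincar\'e inequality \cite{Nash} bounds the variance of $f$ by $\int|\nabla f|^2d\gamma_n$. Beckner \cite{Be} placed it at the endpoint $p=2$ of the family
\begin{equation}\label{beckner}
\int_{\R^n}f^p\,d\gamma_n-\Big(\int_{\R^n}f\,d\gamma_n\Big)^p\le\frac{p(p-1)}2\int_{\R^n}f^{p-2}|\nabla f|^2\,d\gamma_n ,
\end{equation}
where $f>0$ and $1\le p\le2$. Ivanisvili and Volberg \cite{IV} replaced the integrand on the right by one that is pointwise smaller for $1<p<2$, and their inequality has a version for every real $p\ne0,1$. For $p=3/2$ it reads
\begin{equation}\label{three}
\int_{\R^n}\operatorname{Re}\,(f+i|\nabla f|)^{3/2}\,d\gamma_n\le\Big(\int_{\R^n}f\,d\gamma_n\Big)^{3/2}.
\end{equation}
An improvement of \eqref{beckner} of another kind was recently found by Hariya \cite{Ha}.

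The proof in \cite{IV} rests on a criterion from \cite{IV0}: a sufficiently smooth function $M(x,y)$ satisfies
\begin{equation}\label{goal}
\int_{\R^n}M(f,|\nabla f|)\,d\gamma_n\le M\Big(\int_{\R^n}f\,d\gamma_n,\,0\Big)
\end{equation}
whenever
\begin{equation}\label{matrix}
\begin{pmatrix}M_{xx}+M_y/y&M_{xy}\\ M_{xy}&M_{yy}\end{pmatrix}\le0 .
\end{equation}
The criterion is proved by differentiating $M(f,|\nabla f|)$ twice along a semigroup; see \cite{IR,DMMR} for later versions of this computation. Its application in \cite{IV} uses the determinant and trace of \eqref{matrix}, a Tur\'an inequality, the Elbert--Muldoon theorem \cite{EM} on zeros of Hermite functions, and asymptotic expansions at both ends of the real line. For $p=3/2$, Ivanisvili, Nazarov and Volberg \cite{INV} gave a short proof of the analogue of \eqref{three} on the Hamming cube, by a double Legendre transform and a minimax theorem.

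We treat all $p$ at once with a single Legendre transform, taken in the gradient variable. For example, \eqref{three} will come from the formula
\[
\operatorname{Re}\,(x+iy)^{3/2}=\min_{b\ge0}\Big\{(x+b^2)^{3/2}-\tfrac32\,by\Big\},\qquad x>0,\ y\ge0 .
\]
For fixed $b$ the expression in braces is linear in $y$, and only such expressions are differentiated along the semigroup. Thus no Hessian terms have to be estimated, no matrix inequality has to be checked, and $M$ only has to be continuous.

\subsection{Main results}
For $k\in\R$ let $H_k(q)=e^{q^2/4}D_k(q)$, where $D_k$ is the parabolic cylinder function. All we need to know about $H_k$ is contained in the classical formulas \cite[\S\S12.2, 12.8, 12.9]{NIST}
\begin{gather}
H_k''-qH_k'+kH_k=0,\qquad H_k(q)\sim q^k\quad(q\to+\infty),\label{ode}\\
H_k'=kH_{k-1},\qquad H_{k+1}=qH_k-H_k'.\label{rec}
\end{gather}
Let $R_k$ be the largest real zero of $H_k$, with $R_k=-\infty$ if there is none. For $k\ne0$ put $F_k(0)=1$ and
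\begin{equation}\label{Fdef}
F_k\Big(\Big|\frac{H_k'(q)}{H_k(q)}\Big|\Big)=\frac{H_{k+1}(q)}{H_k(q)^{1+1/k}},\qquad q>R_k .
\end{equation}
We show in Section~\ref{s:herm} that this defines a continuous function on $[0,\infty)$.

\begin{theorem}[Ivanisvili--Volberg \cite{IV}]\label{main}
Let $p\in\R\setminus\{0,1\}$ and $k=\frac1{p-1}$. Let $f\ge0$ be smooth and bounded on $\R^n$, with $\int f^p\,d\gamma_n<\infty$. If $p\notin[0,1]$, then
\begin{equation}\label{ineq}
\int_{\R^n}f^pF_k\Big(\frac{|\nabla f|}f\Big)\,d\gamma_n\le\Big(\int_{\R^n}f\,d\gamma_n\Big)^p .
\end{equation}
If $0<p<1$, the opposite inequality holds.
\end{theorem}

The integrand is taken to be $0$ on $\{f=0\}$, which is a null set when $p<0$. Nothing is assumed about the size of $\nabla f$, and the integral on the left may be infinite.

Throughout, $p=1+\frac1k$, so that $k\ne0,-1$. Set
\begin{equation}\label{Mdef}
c=\frac{|k|}{k+1},\qquad M(x,y)=c\,x^pF_k(y/x),\qquad x>0,\ y\ge0 .
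\end{equation}
Since $c<0$ exactly when $0<p<1$, both parts of the theorem are the inequality \eqref{goal} for this $M$. We deduce it from two propositions.

\begin{proposition}\label{p:var}
For $x,b>0$ there is a unique $q>R_k$ with $x=b^kH_k(q)$. Define
\[
\Psi(x,b)=c\,b^{k+1}\big(qH_k(q)+H_{k-1}(q)\big),\qquad\Psi(x,0)=c\,x^p .
\]
Then $\Psi$ is smooth on $(0,\infty)^2$, where it satisfies $\Psi_b\Psi_{xx}=b$, and
\begin{equation}\label{var}
M(x,y)=\min_{b\ge0}\,\{\Psi(x,b)-by\},\qquad x>0,\ y\ge0 .
\end{equation}
For $y>0$ the minimum is attained at a point $b>0$ with $\Psi_b(x,b)=y$.
\end{proposition}

\begin{proposition}\label{p:max}
Let $M$ be any continuous function on $\Omega=(0,\infty)\times[0,\infty)$. Suppose that for each $(x_0,y_0)\in\Omega$ there are $b\ge0$ and $\varphi\in C^2(0,\infty)$ such that
\begin{gather}
M(x,y)\le\varphi(x)-by\ \text{ on }\Omega,\quad\text{with equality at }(x_0,y_0),\label{touch}\\
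y_0\,\varphi''(x_0)\le b.\label{scalar}
\end{gather}
Then \eqref{goal} holds for every smooth $f>0$ that is constant outside a compact set.
\end{proposition}

\section{Proof of the theorem}

Assume the two propositions for the moment, and let $M$ be given by \eqref{Mdef}. For $(x_0,y_0)\in\Omega$ take the minimizing $b$ in \eqref{var} and put $\varphi=\Psi(\cdot,b)$. Then \eqref{touch} holds. Condition \eqref{scalar} is trivial if $y_0=0$, and if $y_0>0$ then
\[
y_0\,\varphi''(x_0)=\Psi_b(x_0,b)\,\Psi_{xx}(x_0,b)=b .
\]
This proves the theorem for positive $f$ that are constant outside a compact set. We establish the propositions in Sections~\ref{s:herm}--\ref{s:max} and remove the restriction on $f$ in Section~\ref{s:lim}.

\subsection{Two properties of Hermite functions}\label{s:herm}
On the interval $J=(R_k,\infty)$, where $H_k>0$, write
\[
h=H_k,\qquad w=\frac{H_{k-1}}{H_k}=\frac{h'}{kh},\qquad\rho=h^{1/k}.
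\]
By \eqref{ode}, $w\sim1/q$ and $\rho\sim q$ as $q\to+\infty$, and
\begin{equation}\label{ric}
w'=qw-1-kw^2,\qquad(\log\rho)'=w .
\end{equation}
The use of Riccati equations to study such ratios is well known; see Segura \cite{Se}.

\begin{lemma}\label{l:herm}
Both $w$ and $\rho$ map $J$ bijectively onto $(0,\infty)$; $w$ is decreasing and $\rho$ is increasing.
\end{lemma}

\begin{proof}
The function $w$ is positive for large $q$, and $w'=-1$ at any zero of $w$. So it cannot have a last zero, and $w>0$ on $J$. Hence $\rho'>0$.

Differentiating \eqref{ric}, we get $w''=w>0$ at every critical point of $w$. Thus every critical point is a strict local minimum. If $w'(q_0)\ge0$, then $w>w(q_0)$ just to the right of $q_0$. Since $w\to0$ at $+\infty$, there would then be a local maximum, which is impossible. So $w'<0$ on $J$.

It remains to see that $w\to\infty$ and $\rho\to0$ as $q\downarrow R_k$. If $R_k$ is finite, it is a simple zero of $h$, by uniqueness for \eqref{ode}. Then $kw=h'/h\to+\infty$, so $k>0$ and both limits follow. If $R_k=-\infty$, then $w\ge w(0)>0$ on $(-\infty,0]$, which gives $\log\rho\to-\infty$. If $w$ stayed bounded there, \eqref{ric} would give $w'\to-\infty$ as $q\to-\infty$, contradicting boundedness.
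\end{proof}

In view of \eqref{rec}, definition \eqref{Fdef} now reads
\begin{equation}\label{Fw}
F_k\big(|k|\,w(q)\big)=\frac{q-kw(q)}{\rho(q)} .
\end{equation}
The right side tends to $1$ as $q\to+\infty$. By the lemma, $F_k$ is therefore well defined and continuous on $[0,\infty)$.

\subsection{Checking the variational formula}\label{s:var}
We prove Proposition~\ref{p:var}. The equation $x=b^kh(q)$ says that $\rho(q)=x^{1/k}/b$. By Lemma~\ref{l:herm} it has a unique solution $q\in J$, which is smooth in $(x,b)$ because $\rho'>0$. Also
\[
\Psi(x,b)=b^{k+1}\psi(b^{-k}x),\qquad\text{where}\quad\psi(h(q))=c\Big(qh+\frac{h'}k\Big).
\]
By \eqref{ode}, $(qh+h'/k)'=p\,qh'$. The number $\sigma=cp$ equals $\operatorname{sign}k$, and $\sigma h'=|h'|$ since $w>0$. Hence
\[
\psi'(h(q))=\sigma q,\qquad\psi''(h(q))=\frac1{|h'(q)|},
\]
and consequently
\[
\Psi_{xx}=\frac{b^{1-k}}{|h'(q)|},\qquad
\Psi_b=b^k\big((k+1)\psi-kh\psi'\big)=b^k|h'(q)|=|k|\,x\,w(q).
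\]
This gives $\Psi_b\Psi_{xx}=b$.

Now fix $x$. As $b$ increases from $0$ to $\infty$, $q$ decreases from $+\infty$ to $R_k$, so $\Psi_b$ increases from $0$ to $\infty$. Moreover $\Psi(x,b)=c\,x^p(q+w)/\rho$ tends to $\Psi(x,0)$ as $b\to0$. So for $y=0$ the minimum in \eqref{var} is attained at $b=0$ and equals $M(x,0)$. For $y>0$ it is attained where $\Psi_b=y$, that is, where $|k|w(q)=y/x$. At this point $by=|k|\,x^pw/\rho$, and by \eqref{Fw}
\[
\Psi(x,b)-by=c\,x^p\,\frac{q+w-(k+1)w}{\rho}=c\,x^pF_k(y/x).\tag*{\qed}
\]

\subsection{The maximum principle}\label{s:max}
We prove Proposition~\ref{p:max}. Let $L=\Delta-z\cdot\nabla$ and
\[
P_tg(z)=\int_{\R^n}g\big(e^{-t}z+\sqrt{1-e^{-2t}}\,\xi\big)\,d\gamma_n(\xi).
\]
If $g$ is bounded and continuous, then $P_tg(z)$ is bounded and continuous on $\R^n\times[0,\infty)$. For $t>0$ it is smooth and solves $(\partial_t-L)P_tg=0$, and it tends to $\int g\,d\gamma_n$ as $t\to\infty$ (see \cite[\S2.7.1]{BGL}).

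Put $u=P_tf$ and $W=P_t\big[M(f,|\nabla f|)\big]$. Then $\min f\le u\le\max f$ and $\nabla u=e^{-t}P_t\nabla f$. For $t>0$ and $\varphi\in C^2$ we have
\begin{equation}\label{comm}
(\partial_t-L)\varphi(u)=-\varphi''(u)|\nabla u|^2,\qquad(\partial_t-L)\nabla u=-\nabla u .
\end{equation}
The function $\theta=|z|^2+(2n+1)t$ satisfies $(\partial_t-L)\theta=1+2|z|^2$. For $\delta>0$ consider
\[
V=M(u,|\nabla u|)-W+\delta\theta .
\]
Its first two terms are bounded and continuous, so $V$ attains its minimum over $\R^n\times[0,\infty)$ at some point $(z_0,t_0)$.

Suppose that $t_0>0$. Let $x_0$ and $y_0$ be the values of $u$ and $|\nabla u|$ at $(z_0,t_0)$, and take $b$ and $\varphi$ as in the hypothesis. Choose a unit vector $e$ with $e\cdot\nabla u(z_0,t_0)=y_0$. By \eqref{touch}, the function
\[
G=\varphi(u)-b\,e\cdot\nabla u-W+\delta\theta
\]
satisfies $G\ge V$, with equality at $(z_0,t_0)$. So $G$ also has a minimum there, and $(\partial_t-L)G\le0$ at that point. But \eqref{comm} and \eqref{scalar} give, at the same point,
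\[
(\partial_t-L)G=y_0\big(b-y_0\varphi''(x_0)\big)+\delta(1+2|z_0|^2)>0 .
\]
This contradiction shows that $t_0=0$. Hence $V\ge V(z_0,0)=\delta|z_0|^2\ge0$ everywhere. Letting $\delta\to0$, we obtain
\[
P_t\big[M(f,|\nabla f|)\big]\le M(P_tf,|\nabla P_tf|),
\]
and \eqref{goal} follows as $t\to\infty$.\qed

\subsection{Passing to the limit}\label{s:lim}
Let $E(r)=c\,(1-F_k(r))=M(1,0)-M(1,r)$. This function is continuous, $E(0)=0$, and $E$ is nondecreasing by \eqref{var}. The theorem is equivalent to
\begin{equation}\label{ent}
c\int_{\R^n}f^p\,d\gamma_n-c\Big(\int_{\R^n}f\,d\gamma_n\Big)^p\le\int_{\R^n}f^pE\Big(\frac{|\nabla f|}f\Big)\,d\gamma_n ,
\end{equation}
and we may assume that the right side is finite.

First suppose that $\inf f>0$. Take $\chi\in C_c^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi(0)=1$, and set
\[
f_j(z)=f(z)^{(1-1/j)\chi(z/j)},\qquad j\geq 1 .
\]
Each $f_j$ equals $1$ outside a compact set, so it satisfies \eqref{ent}. We have $|\log f_j|\le\|\log f\|_\infty$, and $f_j\to f$, $\nabla f_j\to\nabla f$ pointwise. With $A=\|\log f\|_\infty\|\nabla\chi\|_\infty$,
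\[
\frac{|\nabla f_j|}{f_j}\le\Big(1-\frac1j\Big)\frac{|\nabla f|}f+\frac Aj\le\max\Big(\frac{|\nabla f|}f,\,A\Big).
\]
So $f_j^pE(|\nabla f_j|/f_j)$ is at most a fixed multiple of $f^pE(|\nabla f|/f)+E(A)$. Dominated convergence gives \eqref{ent} for $f$.

For general $f$, take a smooth $\eta$ with $0\le\eta'\le1$ that is constant on $[0,1]$ and satisfies $\eta(s)=s$ for $s\ge2$. Put $f_\varepsilon=\varepsilon\,\eta(f/\varepsilon)$ for $0<\varepsilon<1$. Then
\[
\max(f,\varepsilon)\le f_\varepsilon\le\max(f,2\varepsilon),\qquad|\nabla f_\varepsilon|\le|\nabla f|,
\]
so \eqref{ent} holds for $f_\varepsilon$ by the previous step. On $\{f\le\varepsilon\}$ we have $\nabla f_\varepsilon=0$, and elsewhere $f\le f_\varepsilon\le2f$. Therefore
\[
0\le f_\varepsilon^pE\Big(\frac{|\nabla f_\varepsilon|}{f_\varepsilon}\Big)\le2^{|p|}f^pE\Big(\frac{|\nabla f|}f\Big).
\]
At each point the middle term equals $f^pE(|\nabla f|/f)$ once $\varepsilon$ is small enough. Finally, $f_\varepsilon^p\le f^p$ if $p<0$, and $f_\varepsilon^p$ is uniformly bounded if $p>0$. Dominated convergence applies to both sides of \eqref{ent} as $\varepsilon\to0$, and Theorem~\ref{main} is proved.\qed

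\section{Concluding remarks}

The function $\Psi$ comes from the link with the backward heat equation found in \cite{IV0}. For $k>0$ the function
\[
U(a,b)=\frac{b^{k+1}}{k+1}\,H_{k+1}(a/b),\qquad a>R_kb,
\]
solves $U_b+bU_{aa}=0$, and $\Psi$ is its Legendre transform in $a$. Since $\Psi_b=-U_b$ and $\Psi_{xx}=1/U_{aa}$, the identity $\Psi_b\Psi_{xx}=b$ is this equation in other variables. Formula \eqref{var} is thus of the same type as the min--sup formulas of \cite{INV}, from which we took the idea of dualizing the gradient variable. The argument there needs a saddle point in $(a,b)$, whereas ours uses only the minimum in $b$.

Proposition~\ref{p:max} is a form of the criterion of \cite{IV0} that needs no smoothness of $M$. Indeed, if $M$ is smooth with $M_{yy}<0$ and is represented as in \eqref{var}, then for $y>0$ the minimizer is $b=-M_y$, and $\Psi_{xx}=M_{xx}-M_{xy}^2/M_{yy}$ there. So \eqref{scalar} says that the Schur complement of $M_{yy}$ in \eqref{matrix} is nonpositive. The gain is that in the variables $(x,b)$ both the proof of the criterion and its verification become short. For instance, $\Psi=x\log x+xb^2/2$ also solves $\Psi_b\Psi_{xx}=b$, and it yields $M=x\log x-y^2/(2x)$, that is, the logarithmic Sobolev inequality.

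The general techniques of Section~\ref{s:max} are classical. Local inequalities along the semigroup are used as in Bakry and Ledoux \cite{BL}. Replacing a function by a smooth one that touches it from above is Calabi's device \cite{Ca}, and it is also the reason why an infimum of supersolutions is a viscosity supersolution \cite{CIL}. Here the individual functions $\Psi(u,b)-b\,e\cdot\nabla u$ need not be supersolutions. They satisfy the equation at the points of contact, and that is enough.

\end{document}
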